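\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\def\demo{\noindent{\bf Proof. }}
\def\qed{\hspace*{\fill} $\square$\medskip}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\HH{{\mathcal H}}
\def\Wr{{\rm Wr}}
\def\adj{{\rm adj}}
\def\ev{{\rm ev}}

\begin{document}
\begin{center}
{\Large{\bf\sc The polar degrees of coordinate sections\\ of Hankel determinants}}
\footnotetext{Mathematics Subject Classification (2020). Primary 13C40, 14E05, 14E07; Secondary 14C17, 14M12, 14M15.}
\footnotetext{{\em Key Words and Phrases}: Hankel matrix, polar map, projective degrees, homaloidal polynomial, Wronskian, Hessian, dual variety.}
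\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute all the projective degrees of the polar map of the generic $m\times m$ Hankel determinant with its last $r$ and first $s$ anti-diagonals set to zero, for $0\leq r,s\leq m-2$, in characteristic zero. For $s=0$ the degree of the map is $\frac1m\binom{m-2}{r}\binom{2m-r-2}{m-1}$. In general the map is dominant, and it is birational only for the sub-Hankel determinant. This proves a conjecture of Cunha, Mostafazadehfard, Ramos and Simis. For $s=0$ we also prove their conjectures that the dual variety has dimension $m-1$ and that the determinant divides its Hessian with Segre's expected multiplicity.
\end{abstract}

\section*{Introduction}

The partial derivatives of a form $f$ in $N+1$ variables define its polar map $\pp^N\dashrightarrow\pp^N$. The two classical questions about this map, whether it is dominant and whether it is birational, both concern its degree. That degree is in turn the last of the projective degrees $d_0,\ldots,d_N$, which record the class of the graph.

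Let $\HH_m[r]$ be the generic $m\times m$ Hankel matrix with zeros on its last $r\leq m-2$ anti-diagonals. Ciliberto, Russo and Simis showed that $\det\HH_m[r]$ is homaloidal in the sub-Hankel case $r=m-2$ (\cite{CRS}). Cunha, Mostafazadehfard, Ramos and Simis proved that the polar map is dominant for all $r$, and not birational for $r=0$, $m\geq3$ (\cite[Theorems 3.1 and 4.8]{CMRS}). They conjectured that it is never birational for $r\leq m-3$ (\cite[Section 4.3]{CMRS}).

For $r=0$ the degree is known to be a Catalan number; see the work of Micha{\l}ek, Sturmfels, Uhler and Zwiernik (\cite[Section 7]{MSUZ}) and of Nogueira (\cite{Nog}). Nogueira also conjectured formulas for the other projective degrees in that case. More recently, the special fiber of the ideal of submaximal minors was described for $r=1$ and $r=m-2$ (\cite{ALMSS}). To our knowledge, the degree of the polar map has remained unknown for $1\leq r\leq m-3$.

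Here we determine all the projective degrees, for the larger family $\HH_m[r,s]$ in which the first $s$ anti-diagonals are set to zero as well. Up to the order of the rows, these are the generic band Toeplitz matrices. The contents of the sections are as follows.

Section~\ref{prelim} fixes the notation and recalls that the gradient of a Hankel determinant is the Wronskian of a pencil of polynomials. The resulting link with a Grassmannian is the one used for $r=0$ in \cite{MSUZ} and, by way of maximal minors, in \cite[Section 4]{CMRS}.

Section~\ref{graph} contains the main new ingredient, a lemma restricting the gaps among the coefficients of these Wronskians. We use it twice. First, it shows that the graph of the polar map degenerates to a union of one linear space and explicit quadrics, with unknown multiplicities. Second, it computes the equivariant class of the graph away from two linear subspaces. The general tools, Gr\"obner degeneration and torus localization, are standard; for an earlier use of torus actions in computing degrees of gradient maps see \cite{MMW}.

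In Section~\ref{degrees} we compare the two descriptions and find the multiplicities. The outcome is the main result, Theorem~\ref{main}. In particular, the polar map of $\det\HH_m[r]$ has degree
$$\frac1m\binom{m-2}{r}\binom{2m-r-2}{m-1},$$
the number of $r$-dimensional faces of the $(m-2)$-dimensional associahedron. The dominance and non-birationality theorems of \cite{CMRS} follow, and so does the conjecture. Neither theorem is used in the proof.

Section~\ref{hessian} turns to the dual variety and the Hessian of $\det\HH_m[r]$. It settles \cite[Conjecture 3.3]{CMRS}, except for a supplementary clause about $r=m-3$. A summation needed in Section~\ref{graph} is carried out in the Appendix.

\section{Preliminaries}\label{prelim}

The forms considered have integer coefficients and the assertions are unaffected by extension of the ground field of characteristic zero. We therefore work over $\CC$.

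\subsection{Projective degrees}

Let $f$ be a nonconstant form on a vector space $E$ of dimension $N+1$. Let $\Gamma\subset E\times E^*$ be the closure of
$$\Gamma^\circ=\{(x,\lambda\nabla f(x))\mid f(x)\neq0,\ \lambda\neq0\}.$$
It is irreducible of dimension $N+2$, and is the cone over the graph of the polar map in $\pp(E)\times\pp(E^*)$. Denoting the two hyperplane classes by $X,Y$, the class of the graph is $\sum_{i=0}^N d_iX^iY^{N-i}$. The $d_i$ are the {\em projective degrees}. The map is dominant if and only if $d_N>0$, in which case $d_N$ is its degree. Dominance is equivalent to the non-vanishing of the Hessian determinant $h(f)$. The form $f$ is {\em homaloidal} if $d_N=1$.

We use equivariant Chow rings with rational coefficients, and the localization formula, as in \cite{EG1}, \cite{EG2}. The equivariant class of a torus-stable subscheme of a vector space is its multidegree. It is unchanged by Gr\"obner degeneration, and it is the sum of the classes of the top-dimensional components, counted with multiplicity (\cite[Section 8.5]{MS}).

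\subsection{Hankel matrices and Wronskians}

Throughout, $m\geq2$ and $n=m-1$. It is convenient to center the indices, so the generic Hankel matrix is
$$\HH_m=(x_{i+j-n})_{0\leq i,j\leq n},$$
with entries $x_{-n},\ldots,x_n$ and with $x_0$ on the main anti-diagonal.

Let $V_j\subset\CC[t]$ be the space of polynomials of degree at most $j$. We view a point $x$ as the functional on $V_{2n}$ with $x(t^{n+a})=x_a$, and write the elements of $V_{2n}$ as $\sum_a y_at^{n+a}$. Then $\HH_m(x)$ is the matrix of the bilinear form $x(uv)$ on $V_n$, and
\begin{equation}\label{gradient}
\nabla\det\HH_m(x)=\sum_{i,j}\adj(\HH_m(x))_{ij}\,t^{i+j}\in V_{2n}.
\end{equation}
Set $K_j(x)=\{u\in V_j\mid x(uV_{2n-j})=0\}$. These spaces are the graded pieces of the apolar ideal of a binary form of degree $2n$. By Sylvester's theorem, that ideal is generated by two forms of degrees $\rho$ and $2n+2-\rho$, where $\rho={\rm rank}\,\HH_m(x)$ (\cite[Section 1.3]{IK}). Hence:

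\begin{Proposition}\label{sylvester}
If $\HH_m(x)$ has rank $1\leq\rho\leq n$, there is $0\neq g\in V_\rho$ such that $K_j(x)=gV_{j-\rho}$ for $\rho\leq j\leq m$.
\end{Proposition}

Let $G$ be the Grassmannian of two-dimensional subspaces of $V_m$; it has dimension $2n$. For $P=\langle u,v\rangle\in G$, the Wronskian $\Wr(P)=u'v-uv'$ is a nonzero element of $V_{2n}$, defined up to a scalar. The Wronskians span a line bundle $\mathcal L\subset G\times V_{2n}$.

The next statement comes from the classical fact that the inverse of a Hankel matrix is a B\'ezoutian (\cite{HR}). We recall the argument.

\begin{Proposition}\label{bezout}
If $\det\HH_m(x)\neq0$, then $P=K_m(x)$ has dimension $2$ and $\nabla\det\HH_m(x)$ is a nonzero multiple of $\Wr(P)$.
\end{Proposition}
\demo
The $n$ conditions defining $K_m(x)$ are independent, so $P=\langle u,v\rangle$ has dimension $2$. Put $\mathcal B(t,t_1)=(u(t)v(t_1)-v(t)u(t_1))/(t-t_1)$ and let $x$ act on the variable $t_1$. For $h\in V_n$, the polynomial $\mathcal B(t,t_1)(h(t_1)-h(t))$ lies in $PV_{n-1}$ as a function of $t_1$. Thus
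$$x\big(\mathcal B(t,t_1)h(t_1)\big)=h(t)\,x\big(\mathcal B(t,t_1)\big).$$
The left side has degree at most $n$, so the choice $h=t^n$ shows that $x(\mathcal B(t,t_1))$ is constant. Hence the coefficient matrix of $\mathcal B\neq0$ is a multiple of $\HH_m(x)^{-1}$. Now set $t_1=t$ and use (\ref{gradient}).
\qed

\subsection{Two-sided coordinate sections}

For $0\leq r,s\leq m-2$ put
$$p=n-s,\qquad q=n-r,\qquad N=p+q,\qquad B=\{-p,\ldots,q\}.$$
Let $\HH_m[r,s]$ be obtained from $\HH_m$ by setting $x_a=0$ for $a\notin B$, so that $\HH_m[r]=\HH_m[r,0]$. From now on $f=\det\HH_m[r,s]$. It is a form on $E=\{x\mid x_a=0 \text{ for } a\notin B\}$, nonzero because it contains the term $\pm x_0^m$. The space $E^*$ is the quotient of $V_{2n}$ with coordinates $y_a$, $a\in B$, and $\nabla f(x)$ is the image of (\ref{gradient}).

In every monomial of $f$ the indices add up to zero. Therefore
\begin{equation}\label{euler}
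\sum_{a\in B}a\,x_ay_a=0\quad\text{on }\Gamma,
\end{equation}
and $\Gamma$ is stable under the torus $T=(\CC^*)^3$ acting by
$$x_a\mapsto\lambda_1\lambda_3^{a}x_a,\qquad y_a\mapsto\lambda_2\lambda_3^{-a}y_a.$$
We write these weights as $X+aZ$ and $Y-aZ$. The class $[\Gamma]\in\QQ[X,Y,Z]$ specializes at $Z=0$ to $\sum d_iX^iY^{N-i}$. The torus acts on $G$ by $u(t)\mapsto u(t/\lambda_3)$, preserving $\mathcal L$ and the relation $P\subset K_m(x)$.

Finally, for $\alpha,\beta\geq1$ set
$$M_{\alpha\beta}=\prod_{-\alpha<a<\beta}(X+aZ),\qquad \Pi_{\alpha\beta}=\prod_{-\alpha\leq a\leq\beta}(Y-aZ),$$
\begin{equation}\label{def_e}
e_{\alpha\beta}=\frac1m\binom{\alpha+\beta}{\alpha}\sum_{k=1}^{m-1}(m-k)\binom{k-1}{\alpha-1}\binom{k-1}{\beta-1}.
\end{equation}
The numbers $e_{\alpha\beta}$ depend on $m$, but not on $r$ or $s$.

\section{The graph of the polar map}\label{graph}

\subsection{Gaps in a Wronskian}

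For $0\neq x\in V_{2n}^*$, let $b$ and $c$ be the least and the greatest index $a$ with $x_a\neq0$. Call $x$ {\em balanced} if $b\leq0\leq c$. This is the case whenever $\det\HH_m(x)\neq0$. Say that $F=\sum y_at^{n+a}$ {\em meets} $x$ if $y_a\neq0$ for some $a$ with $b\leq a\leq c$.

\begin{Lemma}\label{gap}
Let $x$ be balanced.
\begin{enumerate}
\item[{\rm (a)}] If $\HH_m(x)$ has rank $\rho\leq n$ and $g$ is as in {\rm Proposition~\ref{sylvester}}, every nonzero $F\in g^2V_{2n-2\rho}$ meets $x$.
\item[{\rm (b)}] If $P\in G$ and $P\subset K_m(x)$, then $\Wr(P)$ meets $x$.
\end{enumerate}
\end{Lemma}
\demo
(a) Let $S=\sum x_at^{-a}$, so that $x(F)$ is the coefficient of $t^n$ in $SF$. Since $x(gV_{2n-\rho})=0$, we have $Sg=g_-+g_+$, where $g_-$ has only exponents $<\rho-n$ and $g_+$ has only exponents $>n$. The lowest exponent of $Sg$ is at most $\rho-c\leq n$, and the highest is at least $-b\geq0$. Hence $g_-\neq0$ and $g_+\neq0$.

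Suppose that $F=gh$, with $h\in V_{2n-\rho}$, does not meet $x$. Write $F=F_-+F_+$, with exponents $<n+b$ and $>n+c$ respectively. In the equality
$$SF_-+SF_+=g_-h+g_+h,$$
the first summand on each side has exponents $<n$ and the second has exponents $>n$. Therefore
\begin{equation}\label{split}
Sg\,F_\pm=g_\pm F.
\end{equation}
Now let $0\neq F\in g^2V_{2n-2\rho}$ fail to meet $x$. By (\ref{split}), both $F_-$ and $F_+$ are nonzero. The polynomial $tF'$ also lies in $gV_{2n-\rho}$ and fails to meet $x$, so $Sg\,F'_\pm=g_\pm F'$. Dividing by (\ref{split}) gives $F_-'/F_-=F'/F=F'_+/F_+$. Thus $F_-$ and $F_+$ are proportional, which is absurd.

(b) If $\det\HH_m(x)\neq0$, then $x(\Wr(P))\neq0$ by Proposition~\ref{bezout} and Euler's formula. Otherwise $P\subset gV_{m-\rho}$, hence $\Wr(P)\in g^2V_{2n-2\rho}$ and (a) applies.
\qed

\subsection{A degeneration into quadrics}

Let $\Gamma_0$ be the flat limit, as $\epsilon\to0$, of the images of $\Gamma$ under
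$$(x_a,y_a)\mapsto(\epsilon^{-a^2}x_a,\ \epsilon^{a^2}y_a).$$
This is a Gr\"obner degeneration. It has pure dimension $N+2$, and $[\Gamma_0]=[\Gamma]$.

\begin{Lemma}\label{monomials}
Let $(\bar x,\bar y)\in\Gamma_0$ and $a,j\in B$. If $0\leq a<j$ or $j<a\leq0$, then $\bar x_a\bar y_j=0$.
\end{Lemma}
\demo
By symmetry assume that $0\leq a<j$ and $\bar x_a\neq0$. Let $\nu$ be the valuation of the field of Puiseux series in $\epsilon$. By curve selection there is a point $(x,y)$ of $\Gamma^\circ$ over this field such that $\epsilon^{-k^2}x_k\to\bar x_k$ and $\epsilon^{k^2}y_k\to\bar y_k$. In particular,
$$\nu(x_k)\geq k^2,\quad \nu(y_k)\geq-k^2\quad(k\in B),\qquad \nu(x_a)=a^2.$$
By Proposition~\ref{bezout}, the $y_k$ with $k\in B$ are among the coefficients of a Wronskian $\sum_{k=-n}^n y_kt^{n+k}$ of $P=K_m(x)$.

Since $x$ is balanced, the lower convex hull of the points $(k,\nu(x_k))$ has a supporting line above $0$. That is, there is an affine function $\ell$ with rational coefficients such that $\nu(x_k)\geq\ell(k)$ for all $k$, and the least and greatest indices $b,c$ where equality holds satisfy $b\leq0\leq c$. If $a=0$ we choose $\ell=0$.

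Act on $(x,P,y)$ by the element of the torus that replaces $x_k$ by $\epsilon^{-\ell(k)}x_k$ and $y_k$ by $\epsilon^{\ell(k)+w}y_k$. Here $w$ is chosen so that the least valuation of the new $y_{-n},\ldots,y_n$ is $0$. Since $G$ is complete, we may let $\epsilon\to0$. The limit consists of a balanced point $x^*$ with extreme indices $b,c$, a pencil contained in $K_m(x^*)$, and a nonzero Wronskian of that pencil. By Lemma~\ref{gap} (b), the least valuation is attained at some $k$ with $b\leq k\leq c$. Thus $k\in B$ and
$$\nu(y_j)+\ell(j)\geq\nu(y_k)+\ell(k).$$
In terms of the strictly concave function $D(i)=\ell(i)-i^2$, this gives
$$\nu(y_j)+j^2\geq D(k)-D(j).$$
We have $D(b),D(c)\geq0$, hence $D(k)\geq0$. If $a=0$, then $D(j)=-j^2<0$. If $a>0$, then $b<a<j$ and $D(b)\geq0\geq D(a)$, so again $D(j)<0$. Therefore $\nu(y_j)+j^2>0$, that is, $\bar y_j=0$.
\qed

Let $L\subset E\times E^*$ be defined by $y_a=0$ for $a\neq0$. For $1\leq\alpha\leq p$ and $1\leq\beta\leq q$, let $Q_{\alpha\beta}$ be defined by
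$$x_a=0\ \ (-\alpha<a<\beta),\qquad y_a=0\ \ (a<-\alpha\text{ or }a>\beta),\qquad \alpha x_{-\alpha}y_{-\alpha}=\beta x_\beta y_\beta.$$
All of these are irreducible complete intersections of dimension $N+2$.

\begin{Proposition}\label{shape}
Every component of $\Gamma_0$ is $L$ or one of the $Q_{\alpha\beta}$. If $\mu_0,\mu_{\alpha\beta}\geq0$ denote their multiplicities in $\Gamma_0$, then
$$\frac{[\Gamma]}{\Pi_{pq}}=\frac{\mu_0}{Y}+(X+Y)\sum_{\alpha=1}^p\sum_{\beta=1}^q\mu_{\alpha\beta}\frac{M_{\alpha\beta}}{\Pi_{\alpha\beta}}.$$
\end{Proposition}
\demo
Equation (\ref{euler}) is invariant under the rescaling, so it holds on $\Gamma_0$. We combine it with Lemma~\ref{monomials} at a point $(\bar x,\bar y)\in\Gamma_0$.

If $\bar x_0\neq0$, the point lies on $L$. If $\bar x_0=0$ and $\bar x$ has nonzero coordinates with indices of both signs, let $-\alpha$ and $\beta$ be the ones nearest to $0$; the point then lies on $Q_{\alpha\beta}$. If the least index of a nonzero coordinate of $\bar x$ is $\beta>0$, then $\bar y_j=0$ for $j>\beta$, and (\ref{euler}) gives $\bar y_\beta=0$. Such points lie in a linear space of dimension $N+1$. The same holds if the greatest index is negative, or if $\bar x=0$. These last cases cannot account for a component.

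The formula follows, since the class of a complete intersection is the product of the weights of its equations.
\qed

\subsection{The class over the balanced locus}

Let $\Omega\subset E$ be the open set of balanced points. Its complement is the union of the subspaces $\{x_a=0\text{ for }a\leq0\}$ and $\{x_a=0\text{ for }a\geq0\}$. By excision, the equivariant Chow ring of $\Omega\times E^*$ is $(\QQ[X,Z]/I)[Y]$, where
$$I=(XA_p,\,XC_q),\qquad A_i=\prod_{a=1}^i(X-aZ),\quad C_j=\prod_{a=1}^j(X+aZ).$$

\begin{Proposition}\label{class}
In the ring of Laurent series in $Y^{-1}$ over $\QQ[X,Z]/I$ one has
$$\frac{[\Gamma]}{\Pi_{pq}}=\frac1Y+(X+Y)\sum_{\alpha=1}^p\sum_{\beta=1}^q e_{\alpha\beta}\frac{M_{\alpha\beta}}{\Pi_{\alpha\beta}}.$$
\end{Proposition}
\demo
Consider $\Sigma=\{(x,P)\in\Omega\times G\mid P\subset K_m(x)\}$. It is the zero scheme of an equivariant section of the rank $2n$ bundle $\mathcal E$ with fibers $(P\otimes V_{n-1})^*$. So each of its components has dimension at least $N+1$. Over $\{f\neq0\}$ the spaces $K_m(x)$ form a bundle of rank $2$, and $\Sigma\to\Omega$ is an isomorphism there.

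Let $\Omega_\rho\subset\Omega$ be the locus where the rank is $\rho\leq n$. A tangent vector to $\Omega_\rho$ at $x$, viewed as a bilinear form, vanishes on the kernel $K_n(x)=gV_{n-\rho}$. In other words, it annihilates $g^2V_{2n-2\rho}$. By Lemma~\ref{gap} (a) this space injects into $E^*$, so $\Omega_\rho$ has codimension at least $2n-2\rho+1$. The fibers of $\Sigma$ over $\Omega_\rho$ are the Grassmannians of pencils in $gV_{m-\rho}$, of dimension $2n-2\rho$. Hence no component of $\Sigma$ lies over $V(f)$. It follows that $\Sigma$ is irreducible and generically reduced, with class $c_{2n}(\mathcal E)$.

By Lemma~\ref{gap} (b), over $\Sigma$ the line bundle $\mathcal L$ is a subbundle of the trivial bundle with fiber $E^*$. Its total space $\Lambda$ is therefore closed in $\Sigma\times E^*$, where its class is the top Chern class of $E^*/\mathcal L$. By the Whitney and projection formulas,
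$$c_1(\mathcal L)\,[\Lambda]=\Pi_{pq}\;c_{2n}(\mathcal E)\quad\text{on }\Omega\times G\times E^*.$$
The second factor of $T$ acts trivially on $\Omega\times G$. So the Chow ring here is a polynomial ring in $Y$, in which $c_1(\mathcal L)$ is monic of degree $1$, and we may invert $c_1(\mathcal L)$ as a series in $Y^{-1}$. By Proposition~\ref{bezout}, forgetting $P$ maps $\Lambda$ properly and birationally onto $\Gamma\cap(\Omega\times E^*)$. Pushing forward,
$$\frac{[\Gamma]}{\Pi_{pq}}\equiv\mathcal R:=\int_G\frac{c_{2n}(\mathcal E)}{c_1(\mathcal L)}\pmod I.$$

The fixed points of $G$ are $\langle t^i,t^j\rangle$, $0\leq i<j\leq m$. At such a point the section of $\mathcal E$ has components $x_{i-l},x_{j-l}$, $1\leq l\leq n$, and the Wronskian is a multiple of $t^{n+(i+j-m)}$. The localization formula gives
\begin{equation}\label{localization}
\mathcal R=\sum_{0\leq i<j\leq m}\frac{\prod_{l=1}^n(X+(i-l)Z)(X+(j-l)Z)}{(Y-(i+j-m)Z)\,Z^{2n}\prod_{k\neq i,j}(i-k)(j-k)},
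\end{equation}
where $k$ runs through $0,\ldots,m$. In the Appendix this sum is shown to be
\begin{equation}\label{summation}
\mathcal R=\frac1Y+(X+Y)\sum_{\alpha,\beta=1}^n e_{\alpha\beta}\frac{M_{\alpha\beta}}{\Pi_{\alpha\beta}}.
\end{equation}
Finally, $M_{\alpha\beta}=XA_{\alpha-1}C_{\beta-1}$ belongs to $I$ when $\alpha>p$ or $\beta>q$.
\qed

\section{The degrees of the polar map}\label{degrees}

\subsection{The main theorem}

Restricting to $\Omega$ loses none of the information in Proposition~\ref{shape}, for the following reason.

\begin{Lemma}\label{independent}
The forms $M_{\alpha\beta}$, $1\leq\alpha\leq p$, $1\leq\beta\leq q$, are $\QQ$-linearly independent modulo $I$.
\end{Lemma}
\demo
After dividing by $X$, we must show that the products $A_iC_j$ with $0\leq i<p$, $0\leq j<q$ are independent modulo $(A_p,C_q)$. The forms $A_{i+1}C_j$ and $A_iC_{j+1}$ are the products of $A_iC_j$ with two independent linear forms. Hence the span of all the $A_iC_j$, $i,j\geq0$, is an ideal, and it contains $1$. Our $pq$ products therefore span $\QQ[X,Z]/(A_p,C_q)$. This space has dimension $pq$, because $A_p$ and $C_q$ are coprime.
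\qed

\begin{Theorem}\label{main}
Let $0\leq r,s\leq m-2$, and put $p=m-1-s$, $q=m-1-r$. The projective degrees of the polar map of $\det\HH_m[r,s]$ are given by
$$\sum_{i=0}^{p+q}d_iz^i=1+(1+z)\sum_{\alpha=1}^p\sum_{\beta=1}^q e_{\alpha\beta}\,z^{\alpha+\beta-1},$$
with $e_{\alpha\beta}$ as in {\rm (\ref{def_e})}. In particular, the polar map is dominant, of degree
$$e_{pq}=\frac1m\binom{p+q}{p}\sum_{k=1}^{m-1}(m-k)\binom{k-1}{p-1}\binom{k-1}{q-1}.$$
\end{Theorem}
\demo
By Propositions~\ref{shape} and \ref{class},
$$\frac{\mu_0-1}{Y}+\sum_{\alpha=1}^p\sum_{\beta=1}^q(\mu_{\alpha\beta}-e_{\alpha\beta})\,M_{\alpha\beta}\,\frac{X+Y}{\Pi_{\alpha\beta}}\equiv0\pmod I.$$
The series $(X+Y)/\Pi_{\alpha\beta}$ has leading term $Y^{-\alpha-\beta}$. The coefficient of $Y^{-1}$ thus gives $\mu_0=1$. Suppose that $\mu_{\alpha\beta}\neq e_{\alpha\beta}$ for some pair, and take one with $\alpha+\beta$ least. Then the coefficient of $Y^{-\alpha-\beta}$ contradicts Lemma~\ref{independent}. So $\mu_{\alpha\beta}=e_{\alpha\beta}$ throughout.

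Now set $Z=0$, $Y=1$, $X=z$ in Proposition~\ref{shape}. The top coefficient is $e_{pq}$, which is positive because of the summand $k=m-1$.
\qed

\subsection{Homaloidness and special cases}

\begin{Corollary}\label{kirkman}
For $0\leq r\leq m-2$, the polar map of $\det\HH_m[r]$ has degree
$$\frac1m\binom{m-2}{r}\binom{2m-r-2}{m-1}.$$
\end{Corollary}
\demo
Here $p=m-1$, so only $k=m-1$ contributes to $e_{pq}$.
\qed

The case $s=0$ of the next result is the conjecture of \cite[Section 4.3]{CMRS}.

\begin{Corollary}\label{homaloidal}
For $0\leq r,s\leq m-2$, the form $\det\HH_m[r,s]$ is homaloidal if and only if $\{r,s\}=\{0,m-2\}$.
\end{Corollary}
\demo
By symmetry assume that $p\leq q$. The identity
\begin{equation}\label{binomial}
\sum_{k=1}^{m-1}(m-k)\binom{k-1}{j-1}=\binom{m}{j+1}=\frac{m}{j+1}\binom nj
\end{equation}
gives $e_{1q}=\binom nq$, which equals $1$ exactly when $q=n$. If $p\geq2$, then $\binom{p+q}{p}>q+1$ and $\binom{k-1}{p-1}\geq1$ for $k\geq q$. Hence $e_{pq}>e_{1q}\geq1$.
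\qed

For the generic matrix we obtain the numbers that are the subject of the conjecture in \cite{Nog}.

\begin{Corollary}\label{generic}
The projective degrees of the polar map of $\det\HH_m$ are given by
$$\sum_{i=0}^{2m-2}d_iz^i=\sum_{j=0}^{m-1}\binom{m-1}{j}\frac1{j+1}\binom{2j}{j}(z+z^2)^j.$$
\end{Corollary}
\demo
Fix $d=\alpha+\beta$. Counting pairs of subsets according to the size $j-1$ of their union gives
$$\binom{k-1}{\alpha-1}\binom{k-1}{\beta-1}=\sum_{d/2\leq j<d}\binom{k-1}{j-1}\binom{j-1}{d-j-1}\binom{2j-d}{j-\alpha}.$$
Insert this in (\ref{def_e}). Sum over $k$ by (\ref{binomial}), and over $\alpha$ by $\sum_\alpha\binom d\alpha\binom{2j-d}{j-\alpha}=\binom{2j}j$. The result is
$$\sum_{\alpha+\beta=d}e_{\alpha\beta}=\sum_{j\geq1}\binom nj\frac1{j+1}\binom{2j}j\binom{j-1}{d-j-1}.$$
Multiply by $(1+z)z^{d-1}$ and sum over $d$.
\qed

\begin{Remark}\rm
(1) For $m=4$ and $r=0,1,2$, the projective degrees for $\HH_4[r]$ are
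$$(1,3,9,17,21,15,5),\qquad(1,3,9,16,15,5),\qquad(1,3,6,4,1).$$
The degree $5$ for $r=1$ is consistent with the computer calculation in \cite[Section 4.3, Caveat 5]{CMRS}. There a cofactor is found to have degree $5$ over the field generated by the partial derivatives.

(2) Adding zeros may increase the degree. For $m=6$ and $r=0,\ldots,4$ it takes the values $42,84,56,14,1$.
\end{Remark}

The number in Corollary~\ref{kirkman} is the Kirkman--Cayley number of dissections of a convex $(m+1)$-gon by $m-r-2$ non-crossing diagonals.

\begin{Question}\rm
Is there a natural bijection between these dissections and a suitable fiber of the polar map?
\end{Question}

\section{The Hessian and the dual variety}\label{hessian}

In this section $m\geq3$ and $f=\det\HH_m[r]$, so $q=m-r-1$ and $N=n+q$. We identify $E^*$ with $\CC[t]/(t^{N+1})$. The form $f$ is irreducible by \cite[Proposition 2.1]{CMRS}.

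\subsection{The expected multiplicity}

Segre's expected multiplicity of $f$ as a factor of $h(f)$ is ${\rm codim}\,V(f)^*-1$. The inequality $\dim V(f)^*\geq m-1$ is \cite[Proposition 3.2]{CMRS}. For $r=0$, part (a) below is known (see \cite{Nog}).

\begin{Theorem}\label{segre}
Let $0\leq r\leq m-2$.
\begin{enumerate}
\item[{\rm (a)}] $V(f)^*$ is the closure of $\{[g^2 \bmod t^{N+1}]\mid g\in V_n,\ g(0)=1\}$. It has dimension $m-1$ and codimension $m-r-1$.
\item[{\rm (b)}] The multiplicity of $f$ as a factor of $h(f)$ is exactly $m-r-2$.
\end{enumerate}
\end{Theorem}
\demo
(a) At a smooth point of $V(f)$ the matrix has rank $n$. Whenever the rank is $n$ and $g$ spans the kernel, (\ref{gradient}) shows that $\nabla f$ is a nonzero scalar times $g^2\bmod t^{N+1}$. This gives one inclusion.

Conversely, let $g=\prod_{i=1}^n(t-t_i)$ have distinct nonzero roots, and let $\ev_i$ be evaluation at $t_i$. Put
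$$x^0=\sum_{i=1}^n c_i\,\ev_i,\qquad c_i=\frac{1}{t_i^{n+2}g'(t_i)}.$$
Since $\sum_i t_i^k/g'(t_i)=0$ for $0\leq k\leq n-2$, the functional $x^0$ kills $t^{n+2},\ldots,t^{2n}$. So $x^0\in E$. Its matrix has rank $n$ and kernel $\CC g$, which gives the other inclusion. The dimension is $n$, because a polynomial $g\in V_n$ with $g(0)=1$ is determined by $g^2\bmod t^{n+1}$.

(b) By Segre's formula (\cite[Lemma 7.2.7]{Russo}), the Hessian matrix has rank $\dim V(f)^*+2=n+2$ modulo $f$. Its corank modulo $f$ is then $q-1$, so $f^{q-1}$ divides $h(f)$. It suffices to find a line through a point of $V(f)$ along which $h(f)$ vanishes to order exactly $q-1$ at that point.

Take $x^0$ as above with the $t_i$ real, and let $l_1,\ldots,l_n\in V_{n-1}$ be the Lagrange polynomials of these nodes. Use the basis $l_1,\ldots,l_n,g$ of $V_n$. Up to a nonzero constant,
$$f=\delta\,\Delta-{\bf b}^t\,\adj(A)\,{\bf b},$$
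where $A=(x(l_il_j))$, $\Delta=\det A$, $b_i=x(gl_i)$ and $\delta=x(g^2)$.

Since $g(0)\neq0$, the space $gV_n$ injects into $E^*$. Thus $\delta,b_1,\ldots,b_n$ are independent linear forms on $E$, and we complete them to real coordinates $(\delta,{\bf b},a_1,\ldots,a_q)$. The subspace $E_0=\{\delta=0,\ {\bf b}=0\}$ contains $x^0$ and consists of the functionals $\xi=\sum\xi_i\ev_i$ that lie in $E$. On it, $A={\rm diag}(\xi_1,\ldots,\xi_n)$.

Let $x^\epsilon$ be obtained from $x^0$ by changing the coordinate $\delta$ to $\epsilon>0$. With $A$ and the derivatives of $\Delta$ evaluated at $x^0$, the Hessian matrix at $x^\epsilon$ is
$$\begin{pmatrix}
O(1)&O(1)&\Delta_{\bf a}^t+O(\epsilon)\\
O(1)&-2\,\adj(A)+O(\epsilon)&O(\epsilon)\\
\Delta_{\bf a}+O(\epsilon)&O(\epsilon)&\epsilon\Delta_{\bf aa}+O(\epsilon^2)
\end{pmatrix}.$$
Multiply the first row and column by $\epsilon^{1/2}$, and the last $q$ rows and columns by $\epsilon^{-1/2}$. This yields
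$$\lim_{\epsilon\to0}\epsilon^{1-q}\,h(f)(x^\epsilon)=\det(-2\,\adj(A))\cdot\det\begin{pmatrix}0&\Delta_{\bf a}^t\\ \Delta_{\bf a}&\Delta_{\bf aa}\end{pmatrix}.$$
The first factor is nonzero. The second is nonzero provided that $\Delta_{\bf a}\neq0$ and $\Delta_{\bf aa}$ is nondegenerate on $\ker\Delta_{\bf a}$. For $\xi\in E_0$ we have
$$\Delta_{\bf a}(\xi)=\Delta(x^0)\sum_i\frac{\xi_i}{c_i},\qquad
\Delta_{\bf aa}(\xi,\xi)=\Delta(x^0)\Big[\Big(\sum_i\frac{\xi_i}{c_i}\Big)^2-\sum_i\frac{\xi_i^2}{c_i^2}\Big].$$
Hence $\Delta_{\bf a}(x^0)\neq0$, and $\Delta_{\bf aa}$ is definite on the real points of $\ker\Delta_{\bf a}$. The limit is therefore nonzero.
\qed

\subsection{The equations of the dual variety}

We use a theorem of Raicu, Sam, Weyman and Yang: for $n\geq2$, the ideal of the variety of squares of binary forms of degree $n$ is generated in degree $n+1$ (\cite[Theorem 1.1]{RSWY}). The matrix in the next proof is a truncation of the one used there, which is due to Abdesselam and Chipalkatti.

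\begin{Proposition}\label{dual_ideal}
Let $\mathcal D$ be the homogeneous ideal of $V(f)^*$.
\begin{enumerate}
\item[{\rm (i)}] $\mathcal D$ has initial degree $m$, and the ideal $(\mathcal D_m)$ has codimension $m-r-1$.
\item[{\rm (ii)}] $V(f)^*$ is arithmetically Cohen--Macaulay exactly when $r=m-2$.
\end{enumerate}
\end{Proposition}
\demo
(i) By Theorem~\ref{segre} (a), the elements of $\mathcal D$ vanish on all squares in $V_{2n}$. So $\mathcal D$ contains no nonzero form of degree $\leq n$.

For $w\in E^*$ consider the linear map
$$V_n\to\CC[t]/(t^N),\qquad u\mapsto w'u-2wu'.$$
It is given by an $N\times m$ matrix of linear forms in $w$. Let $\mathcal I$ be its ideal of maximal minors. If $w=g^2$, then $g$ is in the kernel; hence $\mathcal I\subset(\mathcal D_m)\subset\mathcal D$. It remains to show that the affine variety $V(\mathcal I)$ has dimension at most $n+1$.

Let $w\neq0$ have order $j$ at $t=0$, and let $u\neq0$ be an element of the kernel, of order $i\leq n$. If $i+j>N$, then $j>q$, and such $w$ lie in a space of dimension $n$. Suppose that $i+j\leq N$. The coefficient of $t^{i+j-1}$ in $w'u-2wu'$ forces $j=2i$. Since $w'u-2wu'=u^3(w/u^2)'$, after rescaling $u$ we obtain
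\begin{equation}\label{family}
w\equiv u^2\pmod{t^{N-i+1}},\qquad u\in t^iV_{n-i}.
\end{equation}
Such $w$ depend on at most $(n-i+1)+i=n+1$ parameters.

(ii) If $q=1$, then $V(f)^*$ is a hypersurface. Let $q\geq2$. By (i), $\mathcal I$ has the generic codimension $N-m+1=q$, so by Eagon--Northcott it defines a scheme of degree $\binom{n+q}{n}$. Every $w$ satisfying (\ref{family}) with $i=1$ lies in $V(\mathcal I)$. These $w$ form a family of dimension $n+1$: indeed $N\geq n+2$, so $u^2\bmod t^N$ determines a general $u\in tV_{n-1}$ up to sign. As they all satisfy $w(0)=0$, they give a component other than $V(f)^*$. Consequently $\deg V(f)^*<\binom{n+q}{n}$.

If $V(f)^*$ were arithmetically Cohen--Macaulay, its degree would be the length of an Artinian reduction. That reduction is a quotient of a polynomial ring in $q$ variables by forms of degree $>n$. Its length is at least $\binom{n+q}{n}$, a contradiction.
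\qed

\begin{Remark}\rm
Conjecture 3.3 of \cite{CMRS} contains two further assertions. The self-duality for $r=m-2$ is treated in that paper. The statement that $(\mathcal D_m)$ is perfect and linearly presented when $0\neq r=m-3$ is not proved here; it would follow from the equality $(\mathcal D_m)=\mathcal I$.
\end{Remark}

\section{Appendix}

{\sc Proof of formula (\ref{summation}).}
Both (\ref{localization}) and (\ref{summation}) are homogeneous rational functions of degree $-1$, so we set $Z=1$. We express $\mathcal R$ through a sequence of Laurent polynomials of Meixner type, and then use a summation in the manner of Christoffel--Darboux.

Let $\tau$ be an indeterminate and $\theta=\tau\,d/d\tau$. Define $u_k$, $v_k$, $w_k$ by
$$U=\left(\frac{1-\tau^{1/2}\zeta}{1-\tau^{-1/2}\zeta}\right)^{X}=\sum_{k\geq0}u_k\zeta^k,\qquad v_k=ku_k,\qquad w_k=(\theta u_k)^2-u_k\,\theta^2u_k.$$
Let $\Phi$ be the $\QQ[X]$-linear map on Laurent polynomials in $\tau$ with $\Phi(\tau^c)=1/(Y+c)$.

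\begin{Lemma}\label{app1}
$X^2\,\mathcal R=\Phi(w_m)$.
\end{Lemma}
\demo
The binomial theorem gives $u_m=\sum_{i=0}^m\gamma_i\tau^{m/2-i}$, where
$$\gamma_i=(-1)^{m-i}\binom{X}{m-i}\binom{X+i-1}{i}=X\,\frac{\prod_{l=1}^n(X+i-l)}{\prod_{k\neq i}(i-k)}$$
and $k$ runs through $0,\ldots,m$. Therefore $w_m=-\sum_{i<j}(i-j)^2\gamma_i\gamma_j\,\tau^{m-i-j}$. Applying $\Phi$ gives $X^2$ times (\ref{localization}), term by term.
\qed

\begin{Lemma}\label{app2}
$\displaystyle m\,w_m=mX^2+X(X-\theta)\sum_{k=1}^{m-1}(m-k)\,u_k^2$.
\end{Lemma}
\demo
Put $\kappa=\tau^{-1/2}+\tau^{1/2}$ and $\sigma=\tau^{-1/2}-\tau^{1/2}$. Then $\kappa^2-\sigma^2=4$, $\theta\kappa=-\sigma/2$ and $\theta\sigma=-\kappa/2$. Logarithmic differentiation gives
$$(1-\kappa\zeta+\zeta^2)\,\partial_\zeta U=X\sigma U,\qquad \sigma\,\theta U=(\zeta^2-\kappa\zeta/2)\,\partial_\zeta U.$$
Hence, for $k\geq1$,
\begin{equation}\label{ladder}
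v_{k-1}=\frac\kappa2v_k+\sigma\,\theta u_k,\qquad v_{k+1}=\frac\kappa2v_k+\sigma(X-\theta)u_k.
\end{equation}
Write the first relation with $k+1$ in place of $k$, and substitute the second into it. This gives
$$\theta^2u_k=X\theta u_k+\Big(\frac{k^2}4+\frac{k\kappa X}{2\sigma}\Big)u_k.$$
Multiplying the two relations (\ref{ladder}) and using this equation, we get
$$v_k^2-v_{k-1}v_{k+1}=\sigma^2\big((\theta u_k)^2-Xu_k\theta u_k\big)-\Big(\frac{k^2\sigma^2}4+\frac{k\kappa\sigma X}2\Big)u_k^2=\sigma^2w_k.$$
Adding them gives $v_{k+1}+v_{k-1}=\kappa v_k+X\sigma u_k$. Therefore
$$\sigma^2(w_{k+1}-w_k)=v_{k+1}(v_{k+1}+v_{k-1})-v_k(v_{k+2}+v_k)=X\sigma\,u_ku_{k+1}.$$
It follows that, for $k\geq1$,
$$(k+1)w_{k+1}-2kw_k+(k-1)w_{k-1}=\frac X\sigma\,u_k(v_{k+1}-v_{k-1})=X(X-\theta)(u_k^2).$$
The sequence $kw_k$ starts with the values $0$ and $X^2$, because $u_1=X\sigma$. Summing twice gives the statement.
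\qed

We can now prove (\ref{summation}). Replacing $\zeta$ by $\tau^{1/2}\zeta$ and by $\tau^{-1/2}\zeta$ turns $U$ into
$$\Big(1+(1-\tau)\frac{\zeta}{1-\zeta}\Big)^X\quad\text{and}\quad\Big(1-(\tau^{-1}-1)\frac{\zeta}{1-\zeta}\Big)^{-X},$$
respectively. So, for $k\geq1$,
\begin{align*}
\tau^{k/2}u_k&=\sum_{\alpha\geq1}\binom{k-1}{\alpha-1}\binom X\alpha(1-\tau)^\alpha,\\
\tau^{-k/2}u_k&=\sum_{\beta\geq1}\binom{k-1}{\beta-1}\binom{X+\beta-1}{\beta}\tau^{-\beta}(1-\tau)^\beta.
\end{align*}
We have $\binom X\alpha\binom{X+\beta-1}\beta=XM_{\alpha\beta}/(\alpha!\,\beta!)$. By partial fractions,
$$\Phi\big(\tau^{-\beta}(1-\tau)^{\alpha+\beta}\big)=\frac{(\alpha+\beta)!}{\Pi_{\alpha\beta}}.$$
Multiplying the two expansions thus yields
$$\Phi(u_k^2)=X\sum_{\alpha,\beta\geq1}\binom{\alpha+\beta}\alpha\binom{k-1}{\alpha-1}\binom{k-1}{\beta-1}\frac{M_{\alpha\beta}}{\Pi_{\alpha\beta}}.$$
For any Laurent polynomial $F$ one has $\Phi((X-\theta)F)=(X+Y)\Phi(F)-F(1)$, as is seen on monomials. Moreover, $u_k^2$ vanishes at $\tau=1$ for $k\geq1$. Lemmas~\ref{app1} and \ref{app2} now give
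$$\mathcal R=\frac1Y+\frac{X+Y}{mX}\sum_{k=1}^{m-1}(m-k)\,\Phi(u_k^2)=\frac1Y+(X+Y)\sum_{\alpha,\beta=1}^n e_{\alpha\beta}\frac{M_{\alpha\beta}}{\Pi_{\alpha\beta}},$$
as required.
\qed

\end{document}
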